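\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{{\bf C}}
\def\BB{{\bf B}}
\def\g{\mathfrak g}
\def\U{\mathcal U}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{{\Large\bf Affine and projective connections with few symmetries on compact complex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $\nabla$ be a holomorphic affine connection, with arbitrary torsion, on a compact complex manifold $M$ of dimension $n\geq2$. We prove that its local Killing fields have generic orbits of dimension at least two, with exactly one family of exceptions. In that family, $M$ is finitely covered by a principal elliptic bundle over a ball quotient whose Atiyah class is a nonzero multiple of the canonical class, and $\nabla$ has nonzero curvature or torsion. We determine all the connections on these bundles. As a consequence, in every dimension $n\geq3$ some compact manifolds carry normal holomorphic projective connections whose local Killing algebra has dimension one.

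\section{Introduction}

The compact complex surfaces carrying a holomorphic affine connection were listed by Inoue, Kobayashi and Ochiai \cite{IKO}, and their affine structures by Klingler \cite{Kl}. Going through this list, Dumitrescu \cite{D2} showed that a torsion-free connection on such a surface is locally homogeneous, apart from the non-flat connections on elliptic bundles with odd $b_1$ over curves of genus $g\geq2$. The latter have a one-dimensional Killing algebra.

No such list exists in higher dimension. The general result available is that the orbits of the local Killing fields have generic codimension at most the algebraic dimension \cite{D1}. Local homogeneity is known under further hypotheses: for K\"ahler manifolds \cite{IKO}, for principal torus bundles over Calabi--Yau manifolds \cite{BD1} (see also \cite{BD3}), and for projective connections on projective threefolds \cite{BD2}.

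This article extends the main theorem of \cite{D2} to all dimensions and to arbitrary torsion. Let $\Sigma$ be a smooth compact quotient of the unit ball $\BB^{n-1}$, let $E$ be an elliptic curve, and let $M\to\Sigma$ be a holomorphic principal $E$-bundle. Its Atiyah class is the class in $H^1(\Sigma,\Omega^1_\Sigma)$ of the extension
$$0\to\mathcal O_\Sigma\to TM/E\to T\Sigma\to0.$$
We call $M$ an {\it elliptic bundle of ball type} if this class is a nonzero complex multiple of $c_1(\Sigma)$. An example is the quotient of $K_\Sigma$, with its zero section removed, by the homothety of ratio $2$. For $n=2$ the condition means that $b_1(M)$ is odd.

\begin{theorem}\label{main}
Let $\nabla$ be a holomorphic affine connection, with arbitrary torsion, on a compact connected complex manifold $M$ of dimension $n\geq2$.

i) If no finite unramified cover of $M$ is an elliptic bundle of ball type, the orbits of the local Killing fields have dimension at least two outside a proper analytic subset. For $n=2$, the connection is moreover everywhere locally isomorphic to a translation invariant connection on $\CC^2$.

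ii) Let $M$ be an elliptic bundle of ball type over $\Sigma$. Its holomorphic affine connections are parametrized by
$$H^0(\Sigma,\Omega^1_\Sigma)^3\times H^0(\Sigma,\Omega^1_\Sigma\otimes\Omega^1_\Sigma),$$
and the torsion-free ones by $H^0(\Sigma,\Omega^1_\Sigma)^2\times H^0(\Sigma,S^2\Omega^1_\Sigma)$. Unless both the torsion and the curvature of $\nabla$ vanish, its local Killing algebra is spanned by the fundamental vector field of the bundle.
\end{theorem}

For surfaces, (ii) gives $6g-3$ parameters, which include the $5g-3$ torsion-free parameters of \cite{D2}.

\begin{corollary}
For $(M,\nabla)$ as above, the following are equivalent:

(a) all local Killing orbits have dimension at most one;

(b) the local Killing algebra has dimension one;

(c) $M$ is finitely covered by an elliptic bundle of ball type, and $\nabla$ is not locally isomorphic to the standard connection of $\CC^n$.
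\end{corollary}

The bound in (i) is optimal for every $n\geq3$, and the analytic subset cannot be dispensed with. Indeed, every generic orbit dimension from $2$ to $n-1$ occurs on Hopf manifolds, with smaller orbits along a submanifold (Proposition \ref{sharp}). We do not classify these intermediate cases.

Normal holomorphic projective connections on compact surfaces are flat \cite{D2}. The next result shows that this is special to dimension two.

\begin{theorem}\label{proj}
On an elliptic bundle of ball type of dimension $n\geq3$, a normal holomorphic projective connection is either flat, or has its local Killing algebra spanned by the fundamental vector field. The second case occurs for every $n\geq3$.
\end{theorem}

McKay's conjecture, as stated in \cite{D2}, predicts that holomorphic parabolic geometries on compact complex manifolds are locally homogeneous. It is proved there for surfaces. By Theorem \ref{proj} it fails in every higher dimension.

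The article is organized as follows. Section \ref{def} shows that orbits of dimension at most one come from an action of an elliptic curve. Section \ref{hopf} shows that positive subbundles of $TM$ produce Hopf surfaces, and that Hopf surfaces force larger orbits. Section \ref{base} uniformizes the quotient and proves (i). Part (ii) is proved in Section \ref{ball}, and Theorem \ref{proj} in Section \ref{projective}.

\section{Definitions. Context}\label{def}

A {\it Killing field} is a local holomorphic vector field whose flow preserves $\nabla$. Germs of Killing fields continue along all paths \cite{Am}, so they form a local system $\g$. Let $\g(x)\subset T_xM$ be the space of their values at $x$, and put $k(\nabla)=\max_x\dim\g(x)$. The maximum is attained outside a proper analytic subset.

Let $P$ be the frame bundle of $M$. The torsion, the curvature and their covariant derivatives up to a given order define an equivariant holomorphic map $\kappa$ from $P$ to a rational $GL(n,\CC)$-module. We fix the order large enough for the Frobenius theorem of Gromov to apply (\cite{Gr}, \cite[Theorem 3.11]{Me}): {\it at every point of $P$, the kernel of $d\kappa$ consists of the values of the lifted Killing fields.}

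The manifold $M$ contains no rational curve. Indeed, a pull-back of $TM$ to $P^1(\CC)$ has a holomorphic connection, so it is trivial and receives no nonzero map from $TP^1(\CC)$.

The first half of the next lemma is the argument of \cite{D1}.

\begin{lemma}\label{inv}
Let $V\subset M$ be an irreducible analytic subset. There are meromorphic functions $f_1,\dots,f_s$ on $V$ such that $\bigcap\ker df_i=T_xV\cap\g(x)$ at a general point $x$. There is also a nonzero holomorphic section $\sigma$ over $V$ of some bundle $(T^*M)^{\otimes r}\otimes K_M^{-p}$, with $r,p\geq0$, such that all the $f_i\sigma$ are holomorphic.
\end{lemma}

\begin{proof}
The Zariski closure $Z$ of $\kappa(P|_V)$ is an irreducible affine $GL(n,\CC)$-variety. By Rosenlicht's theorem \cite{PV}, there are invariant rational functions $f_i$ on $Z$ whose differentials cut out the tangent spaces of the orbits on a dense invariant open set. Composed with $\kappa$, they descend to $V$. The description of $\ker d\kappa$ gives the first assertion.

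The ideal $\{b\in\CC[Z]: bf_i\in\CC[Z]\text{ for all }i\}$ is nonzero and invariant, so it contains an irreducible submodule $U$. The evaluation map $Z\to U^*$ is nonzero and equivariant, and its products with the $f_i$ are regular. Embed $U^*$ in some $(\CC^{n*})^{\otimes r}\otimes\det^p$ and compose with $\kappa$ to obtain $\sigma$.
\end{proof}

\begin{proposition}\label{action}
Suppose $k(\nabla)\leq1$. After a finite unramified cover, an elliptic curve $E=\CC/\Lambda$ acts on $M$, locally freely and generically freely, and preserves $\nabla$. Its fundamental field $X$ spans $\g(x)$ at every point.
\end{proposition}

\begin{proof}
By Lemma \ref{inv}, the algebraic dimension of $M$ is at least $n-1$. Suppose it is $n$. A Moishezon manifold without rational curves is projective \cite{Ca}, and a compact K\"ahler manifold with a holomorphic affine connection is finitely covered by a torus \cite{IKO}. This would give $k(\nabla)=n$.

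So the algebraic dimension is $n-1$. Let $M'\to Y$ be the algebraic reduction, where $M'$ is a smooth modification of $M$ and $Y$ is projective. Its general fibre is an elliptic curve, and no hypersurface of $M'$ dominates $Y$ \cite[\S12]{Ue}. In particular the exceptional divisors do not dominate $Y$. Hence a Zariski open set $M_0\subset M$ has a smooth proper elliptic fibration over a Zariski open set $Y_0\subset Y$.

The $j$-invariant of this fibration is constant. Otherwise, restricting to a suitable curve of $Y$ and resolving, we get a compact elliptic surface on whose base $j$ has a pole. The fibre over the pole has only rational components, so it is mapped to a point of $M$. The nearby fibres are then mapped into a coordinate ball, hence to points, which is absurd.

By the Fischer--Grauert theorem, $M_0$ is locally a product $U\times E$. Let $t$ be the linear coordinate of $E$. The Christoffel symbols are constant along $E$, so $\partial_t$ is a Killing field. It is well defined on $M_0$ up to a finite group of roots of unity. Since $\pi_1(M_0)\to\pi_1(M)$ is onto, it extends to a global Killing field $X$ on a finite cover of $M$. The flow of $X$ is $\Lambda$-periodic on an open set, hence everywhere.

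At a zero of $X$, the compact complex group $E$ would act trivially on the tangent space. It would then act trivially on $M$, since it preserves $\nabla$. So $X$ has no zero.
\end{proof}

In the rest of this section, $E$ acts as in Proposition \ref{action}. The quotient $B=M/E$ is a compact complex orbifold whose underlying space is Moishezon. Equivariant vector bundles on $M$ are orbifold bundles on $B$, and $K_M$ corresponds to the orbifold canonical bundle $K$. Every holomorphic tensor on $M$ is invariant, because holomorphic linear representations of $E$ are trivial.

\medskip
{\it Weights.} The operator $\Phi=\nabla_X-L_X$ is a holomorphic endomorphism of $TM$, so its eigenvalues are constant. Let $TM=\bigoplus T_\lambda$ be the decomposition into generalized eigenbundles, with projections $\pi_\lambda$. The invariant holomorphic connection $D=\sum\pi_\lambda\circ\nabla\circ\pi_\lambda$ preserves each $T_\lambda$, and $D_X-L_X=\Phi$.

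Give $T_\lambda$ the weight $\lambda$ and $T_\lambda^*$ the weight $-\lambda$. Every tensor bundle splits according to total weight. The endomorphism $\Phi$ acts on it as a derivation, with the single eigenvalue $w$ on the part of weight $w$. A holomorphic tensor $\sigma$ satisfies $D_X\sigma=\Phi\sigma$.

Choose a smooth invariant $(1,0)$-form $\theta$ with $\theta(X)=1$, and let $c$ be the Dolbeault class of $\frac1{2i\pi}\bar\partial\theta$ on $B$. The connection $D-\theta\otimes\Phi$ descends to $B$, and the $(1,1)$-part of its curvature is $-\bar\partial\theta\otimes\Phi$. Hence every invariant $D$-stable subbundle $\U$ of a tensor bundle satisfies
\begin{equation}\label{chern}
j!\;{\rm ch}_j(\U)=\tr(\Phi^j|_\U)\,c^j\qquad\text{in }H^{j,j}_{\bar\partial}(B).
\end{equation}
This formula uses only the locally free action preserving $\nabla$.

\medskip
{\it Curves.} A {\it lifted curve} is a compact Riemann surface $C$ with a principal $E$-bundle $S\to C$ and an equivariant holomorphic map $S\to M$. An equivariant bundle $\U$ on $M$ then induces an ordinary bundle $\U_C$ on $C$.

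Every holomorphic map $C\to B$ lifts after a finite base change. To see this, let $E_0$ be the generic stabilizer on the normalization of $C\times_BM$. This surface is a principal $E/E_0$-bundle away from finitely many multiple fibres. We remove these by a normalized base change whose ramification indices over them are divisible by their multiplicities. The obstruction to lifting the structure group to $E$ then lies in $H^2(C,E_0)$. It vanishes after any further base change of degree divisible by $|E_0|$.

Since $B$ is dominated by a projective manifold, any two points of $M$ lie on a lifted curve.

We use the following facts on bundles over curves \cite[Chapter 6]{La}. The dual of $\U$ is nef if and only if no finite pull-back of $\U$ has a line subbundle of positive degree. Sums, tensor products and quotients of nef bundles are nef. A line subbundle of a nef bundle $\U$ has degree at most $\deg\U$. A nef bundle of degree zero has a nef dual.

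\section{Hopf surfaces}\label{hopf}

We keep the setting of Proposition \ref{action}, and prove:

\begin{proposition}\label{nef}
The bundle $(T^*M)_C$ is nef for every lifted curve $C$.
\end{proposition}

A {\it Hopf map of exponent $a$}, where $2i\pi a\in\Lambda\setminus\{0\}$, is a holomorphic map $F:\CC^2\setminus\{0\}\to M$ such that $F(e^tz)=\exp(atX)F(z)$.

\begin{lemma}\label{weights}
Let $F$ be a Hopf map of exponent $a$. Each $a\lambda$ is an integer, and $F^*T_\lambda$ descends to a sum of copies of $\mathcal O(a\lambda)$ on $P^1(\CC)$. A holomorphic tensor of weight $w$ with $aw<0$ vanishes on the image of $F$. The image of $dF$, which contains $X$, lies in $\bigoplus_{a\lambda>0}T_\lambda$.
\end{lemma}

\begin{proof}
The $\CC^*$-equivariant bundle $F^*T_\lambda$ descends to some $\bigoplus\mathcal O(d_i)$. It therefore has a frame $e_i$ whose Lie derivatives along the radial field are $-d_ie_i$. By Hartogs' theorem, the matrix of $F^*D$ in this frame extends to $\CC^2$. Its contraction with the radial field vanishes at $0$. Thus the matrix of $a\Phi$ extends, with value ${\rm diag}(d_i)$ at $0$, and $d_i=a\lambda$.

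The other assertions follow by comparing degrees, since the tangent bundle of $\CC^2\setminus\{0\}$ descends to $\mathcal O(1)^{\oplus2}$.
\end{proof}

The next lemma replaces bend and break, as $B$ is an orbifold not yet known to be projective. It follows the principle that positivity makes leaves algebraic and rational \cite{BM}, applied here to geodesics.

\begin{lemma}\label{geod}
Let $C$ be a lifted curve and $N\subset(TM)_C$ a line subbundle of positive degree. For all but finitely many $y\in C$, every vector of $TM$ representing an element of $N_y$ lies in the image of the differential of a Hopf map.
\end{lemma}

\begin{proof}
Let $U$ be a small disc bundle around the zero section of $N$, and let $\tilde U=U\times_CS$. The exponential map of $\nabla$ gives an equivariant map $\tilde U\to M$, hence a holomorphic map $e:U\to B$. Let $\bar N$ be the ruled surface obtained by adding to $N$ a section at infinity.

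Remove the zero section from $\bar N$ and contract the section at infinity. As $\deg N>0$, the result is a normal Stein surface. In it, $U$ minus the zero section is the connected complement of a compact set. Meromorphic functions on such a complement extend \cite[Theorem 2.2]{MP}. So every meromorphic function on $U$ extends to $\bar N$.

The smallest analytic subset of $B$ containing $e(U)$ is irreducible and Moishezon, hence bimeromorphic to a projective variety. It follows that $e$ extends meromorphically to $\bar N$. It becomes holomorphic on a surface $\hat N$ obtained by blowing up points outside $U$.

Let $\mathcal S$ be the normalization of $\hat N\times_BM$, and $E_0$ its generic stabilizer. The points of $\mathcal S$ with a larger stabilizer project onto a compact analytic set $\Delta\subset\hat N$. Over $U$ we have $\mathcal S=\tilde U/E_0$, because $\tilde U/E_0\to U\times_BM$ is finite and bimeromorphic. Thus $\Delta$ misses $U$. The only irreducible curve of $\bar N$ that misses the zero section is the section at infinity. So, for all but finitely many $y$, the fibre $\bar N_y$ contains no blown-up point and meets $\Delta$ at most at infinity. We may also assume $N_y\neq\CC X$, since $X$ spans a subbundle of degree zero.

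The part of $\mathcal S$ over $\bar N_y$ has at most one multiple fibre, at infinity. Let $t$ be a linear coordinate on $N_y$. For $j$ sufficiently divisible, the base change $t=(1+s)^j-1$ yields, as in Section \ref{def}, a principal $E$-bundle over $P^1(\CC)$ with an equivariant map to $M$. The base change is unramified at $s=0$. Over that point, the image of the differential is therefore spanned by $X$ and the vectors representing $N_y$.

This bundle is nontrivial, since $M$ has no rational curve. Principal $E$-bundles over $P^1(\CC)$ are classified by $H^2(P^1(\CC),\Lambda)=\Lambda$. The nontrivial ones are associated with $\CC^2\setminus\{0\}\to P^1(\CC)$ by the homomorphisms $e^t\mapsto at \bmod\Lambda$, where $2i\pi a\in\Lambda\setminus\{0\}$. In particular they are covered by $\CC^2\setminus\{0\}$, and this gives the Hopf map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nef}]
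By Lemma \ref{geod}, it suffices to show that there is no Hopf map. Suppose that $F$ is one, and let $x$ be a point of its image. Rescale $X$ so that the exponent is $1$. The weights are then integers, not all zero, and every Hopf map has a rational exponent. Put $T_+=\bigoplus_{\lambda>0}T_\lambda$. By Lemma \ref{weights}, $X(x)\in T_+$.

\smallskip
{\it Step 1: $X$ is a section of $T_+$.} Suppose $\pi_\lambda X\not\equiv0$ for some $\lambda\leq0$. Take a lifted curve $C$ through $x$ on which $\pi_\lambda X\not\equiv0$. This section vanishes at $x$, so it spans a line subbundle of $(T_\lambda)_C$ of positive degree. By Lemmas \ref{geod} and \ref{weights}, through the general point of the curve passes a Hopf map whose exponent satisfies $a\lambda>0$. Then $a<0$, and $X$ lies in $\bigoplus_{\mu<0}T_\mu$ at that point. By continuity the same holds at $x$, a contradiction.

\smallskip
{\it Step 2: no $\lambda$ is negative.} Suppose $\lambda<0$. View $\pi_\lambda$ as a $T_\lambda$-valued $1$-form, and let $\eta$ be its exterior derivative with respect to $D$. Since $\pi_\lambda X=0$, a local section $v$ of $T_\lambda$ satisfies
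$$\eta(X,v)=D_Xv-[X,v]=\Phi v.$$
But the restriction $T_+\otimes T_\lambda\to T_\lambda$ of $\eta$ is a sum of tensors of negative weight, so it vanishes at $x$. This contradicts $\lambda\neq0$.

\smallskip
{\it Step 3: holomorphic tensors of negative weight are zero.} If $\sigma$ has negative weight, so do all components of all the $D^j\sigma$, by Step 2. They vanish at $x$, so $\sigma$ vanishes to infinite order. In particular the bracket $T_+\otimes T_+\to TM/T_+=T_0$ is zero, and $T_+$ is integrable.

\smallskip
{\it Step 4: $T_0\neq0$.} Suppose that all $\lambda$ are positive, and let $\ell$ be the largest. By Step 3, a holomorphic tensor $TM^{\otimes j}\to TM$ with $j\geq2$ vanishes when one argument lies in $T_\ell$. Apply this to the covariant derivatives of the torsion and the curvature of $\nabla$. It shows that the $\nabla$-horizontal lifts of $T_\ell$ lie in $\ker d\kappa$. Hence $T_\ell\subset\CC X$. But $F^*T_\ell$ has positive degree and $F^*(\CC X)$ has degree zero.

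\smallskip
{\it Step 5: a nonzero holomorphic tensor $\sigma$ of weight $w$, restricted to a leaf of $T_+$, vanishes to order at most $w$ at every point.}

Let first $w=0$. On a lifted curve, $T_0$ has degree zero by \eqref{chern}. It has no line subbundle of positive degree, by Lemmas \ref{weights} and \ref{geod}. As this holds for all lifted curves, $T_0$ is nef on each of them.

By Step 3, the map $D^j\sigma$ on $TM^{\otimes j}$ factors through $T_0^{\otimes j}$. The images of these maps, for $j\geq0$, generate a subsheaf $\U$ of the tensors of weight zero, and finitely many $j$ suffice by compactness. This coherent sheaf is invariant and $D$-stable. It is therefore a subbundle, because a coherent sheaf with a connection is locally free. On a lifted curve, $\U$ is a quotient of a nef bundle and has degree zero by \eqref{chern}. So it has no line subbundle of positive degree. If $\sigma$ had a zero, a lifted curve joining that zero to a point where $\sigma\neq0$ would provide one. Hence $\sigma$ has no zero.

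If $w>0$, then $D_X\sigma=\Phi\sigma\neq0$. By Step 1, the restriction of $D\sigma$ to some $T_\lambda$ with $\lambda>0$ is nonzero. It has weight $w-\lambda\leq w-1$, and we conclude by induction.

\smallskip
{\it Step 6: conclusion.} Lemma \ref{inv}, with $V=M$, provides algebraically independent meromorphic functions $f_1,\dots,f_{n-1}$, constant along $X$, and a tensor $\sigma\neq0$ with all $f_i\sigma$ holomorphic. Replacing $\sigma$ by a component, we may assume it has a weight $w$. For every nonzero polynomial $Q$ of degree at most $d$, the tensor $Q(f)\sigma^{\otimes d}$ is holomorphic, nonzero and of weight $dw$.

Fix a point where the $f_i$ are holomorphic. By Steps 1 and 4, their restrictions to the leaf through that point depend on at most $n-2$ variables. Requiring $Q(f)$ to vanish there to order $dw+1$ along the leaf imposes $O(d^{n-2})$ linear conditions. The space of polynomials has dimension $\binom{d+n-1}{n-1}$. For large $d$ there is a nonzero solution, contrary to Step 5.
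\end{proof}

Hopf manifolds also show that Theorem \ref{main}(i) is sharp. The examples use resonances; for the non-resonant case see \cite{OV}.

\begin{proposition}\label{sharp}
Let $2\leq k\leq n-1$. Some Hopf manifold of dimension $n$ has a torsion-free holomorphic connection whose Killing orbits have dimension $k-1$ along a nonempty submanifold and $k$ elsewhere.
\end{proposition}

\begin{proof}
Use coordinates $(z,w)\in\CC^{n-k+1}\times\CC^{k-1}$, and let $\nabla_0$ be the standard connection. The connection
$$\nabla=\nabla_0+\sum_{i\neq j}z_i^4\,dz_j\otimes dz_j\otimes\partial_{w_1}$$
descends to the quotient of $\CC^n\setminus\{0\}$ by $(z,w)\mapsto(z/2,w/2^6)$. The $\partial_{w_l}$ and $\sum z_i\partial_{z_i}+6\sum w_l\partial_{w_l}$ are Killing fields. The curvature is $R=4J\otimes\partial_{w_1}$, where $J=\sum_{i\neq j}z_i^3(dz_i\wedge dz_j)\otimes dz_j$.

A Killing field $Y$ preserves $\{u:R(u,\cdot)=0\}$, which at a general point is the span of the $\partial_{w_l}$. Since the $dz_i$ are parallel, $Y$ projects to an affine field $\bar Y$ in the variables $z$. The field $[Y,\partial_{w_1}]$ is parallel and lies generically in the image of $R$. Hence $L_{\bar Y}J$ is a constant multiple of $J$.

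As $J$ vanishes only at $0$, the field $\bar Y$ is linear, with matrix $(a_{ij})$. The coefficients of the monomials $z_i^2z_j$ give $a_{ij}=0$ for $i\neq j$. Then $4a_{ii}+2a_{jj}$ is the same for all $i\neq j$, so the matrix is scalar. The orbits thus have dimension $k-1$ on $\{z=0\}$ and $k$ elsewhere.
\end{proof}

\section{The base of the elliptic fibration}\label{base}

We return to the setting of Proposition \ref{action}.

\begin{proposition}
The orbifold canonical bundle $K$ of $B$ is ample.
\end{proposition}

\begin{proof}
A power of $K$ is a line bundle on the Moishezon space $B$. The Nakai--Moishezon criterion holds on such spaces (\cite{Ar}, \cite[Theorem 3.11]{Ko}). It is therefore enough to prove $K^d\cdot V>0$ for every irreducible $V\subset B$ of dimension $d>0$.

Apply Lemma \ref{inv} to the preimage of $V$ in $M$. Since $\g(x)=\CC X(x)$ at {\it every} point, the $f_i$ descend to $V$, and $[1:f_1:\dots:f_s]$ is generically finite. Take a projective resolution $V'\to V$ on which this map is holomorphic, and let $H$ be the pull-back of $\mathcal O(1)$. Then $H$ is nef and $H^d>0$. By Proposition \ref{nef}, $K$ is nef on $V'$.

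Let $C\subset V'$ be a curve not contained in a suitable proper subvariety, and lift it after a base change. The sections $\sigma,f_1\sigma,\dots,f_s\sigma$ span a line subbundle of $((T^*M)^{\otimes r}\otimes K^{-p})_C$ of degree at least $H\cdot C$. The bundle $(T^*M)_C^{\otimes r}$ is nef of degree $b\,K\cdot C$, where $b=rn^{r-1}$. Hence $H\cdot C\leq b\,K\cdot C$.

Apply this to general complete intersections and pass to the limit. We get $(bK-H)\cdot N_1\cdots N_{d-1}\geq0$ for all nef classes $N_i$ on $V'$. Consequently
$$b^dK^d-H^d=\sum_{i=0}^{d-1}(bK-H)\cdot(bK)^i\cdot H^{d-1-i}\geq0,$$
and $K^d>0$ on $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose $k(\nabla)\leq1$ and put $m=n-1$. Since $K$ is ample, the Aubin--Yau theorem for orbifolds \cite[Chapter 5]{BG} gives a K\"ahler--Einstein metric of negative scalar curvature on $B$. We show that its holomorphic sectional curvature is constant, adapting the Chern class argument of \cite{KO}. This is clear if $m=1$.

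Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Phi$, with multiplicities. The orbifold bundles $TM$ and $TB$ have the same Chern classes. By \eqref{chern}, $c_1(B)=(\tr\Phi)c$, so $\tr\Phi\neq0$. The numbers $\mu_i=\lambda_i/\tr\Phi$ have sum $1$. They are real, as one sees by comparing the degrees of $T_{\lambda_i}$ and $TM$ on a lifted curve. So $\sum\mu_i^2\geq1/n$.

Formula \eqref{chern} also gives $c_1^2-2c_2=(\sum\mu_i^2)c_1^2$. For $m\geq2$ we obtain
$$\big(2(m+1)c_2-mc_1^2\big)\cdot K^{m-2}=\Big(1-n\sum\mu_i^2\Big)K^m\leq0.$$
For a K\"ahler--Einstein metric, the integrand computing the left side is pointwise nonnegative. It vanishes identically only if the holomorphic sectional curvature is constant \cite{CO}. This proves the claim.

A compact orbifold of nonpositive curvature is developable \cite[Chapter III.$\mathcal G$]{BH}. So $B$ is the quotient of $\BB^m$ by a cocompact lattice. By Selberg's lemma it has a finite orbifold cover $\Sigma$ which is a manifold. The pull-back of $M$ to $\Sigma$ is a principal $E$-bundle and a finite unramified cover of $M$. Its Atiyah class is represented, up to sign, by $\bar\partial\theta$, so it is a nonzero multiple of $c_1(\Sigma)$. This bundle is of ball type, which proves the first assertion.

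Let now $n=2$. If $M$ has no cover of ball type, it is finitely covered by a torus, a primary Kodaira surface, a Hopf surface or an Inoue surface \cite{IKO}. On the first two, every holomorphic connection is locally translation invariant (\cite{Vi}, \cite[Proposition 2.3]{D2}). The last two have no nonzero holomorphic $1$-form. On a surface the torsion is determined by its trace, so it vanishes in these cases, and \cite[Th\'eor\`eme 1.1]{D2} applies.
\end{proof}

\section{Elliptic bundles over a ball quotient}\label{ball}

Let $M$ be an elliptic bundle of ball type over $\Sigma=\Gamma\backslash\BB^m$, where $m=n-1$, and let $X$ be its fundamental field. We identify covariant tensors on $\Sigma$ with their pull-backs. For $1$-forms $\alpha,\beta$ and a bilinear form $q$, put
$$(\alpha\otimes I+I\otimes\beta+q\otimes X)(u,v)=\alpha(u)v+\beta(v)u+q(u,v)X.$$
We write $q=q_s+q_a$ for the symmetric and skew parts. Recall that $\Sigma$ has no nonzero holomorphic vector field. Also $T\Sigma$ is stable, so its endomorphisms are scalar.

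\medskip
{\it Reference connections.} The construction extends that of the affine structures on elliptic surfaces \cite{Ma,Kl}. On the cone in $\CC^n\setminus\{0\}$ over $\BB^m\subset P^m(\CC)$, let $X$ be the radial field and $\nabla_0$ the standard connection. For a local holomorphic $1$-form $\gamma$ on the ball, put $A_\gamma v=v+\gamma(v)X$ and
\begin{align*}
\nabla^\gamma&=A_\gamma^{-1}\circ\nabla_0\circ A_\gamma+\gamma\otimes I\\
&=\nabla_0+\gamma\otimes I+I\otimes\gamma+(\nabla_0\gamma-\gamma\otimes\gamma)\otimes X.
\end{align*}
This connection has torsion $d\gamma\otimes X$ and curvature $d\gamma\otimes I$, and $\nabla^\gamma X=I$. If $h$ is a local function on the ball, the map $x\mapsto e^hx$ has differential $e^hA_{dh}$. Since $A_\gamma A_{dh}=A_{\gamma+dh}$, it pulls $\nabla^\gamma$ back to $\nabla^{\gamma+dh}$.

Cover $\Sigma$ by small open sets $U_i$, each lifted to the ball and equipped with a section $s_i$ of the cone. Write $M|_{U_i}=U_i\times E$ with $X=\partial_{t_i}$. The maps $x_i=e^{t_i}s_i$ are charts of $M$, defined up to constant factors. They satisfy $x_i=e^{h_{ij}}g_{ij}x_j$, where $g_{ij}\in SL(n,\CC)$ lifts an element of $\Gamma$ and $h_{ij}$ is a function on $U_i\cap U_j$.

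The cocycle $dh_{ij}$ represents the difference between the Atiyah classes of $M$ and of the tautological bundle. The latter class is $1/n$ times that of $K_\Sigma$. As $M$ is of ball type, we can normalize $X$ so that the difference is zero. Then $dh_{ij}=\gamma_j-\gamma_i$ for some family $\gamma=(\gamma_i)$ of holomorphic $1$-forms, and the $\nabla^{\gamma_i}$ glue to an $E$-invariant connection $\nabla^\gamma$ on $M$.

The possible families $\gamma$ form an affine space over $H^0(\Sigma,\Omega^1_\Sigma)$. Global holomorphic forms on $\Sigma$ are closed, so the $2$-form $\omega=d\gamma_i$ does not depend on the family. It vanishes if $n=2$, and also for the quotient of $K_\Sigma$ mentioned in the introduction.

For symmetric tensors, the next lemma amounts to the uniqueness of the projective connection of $\Sigma$ when $m\geq2$, due to Mok and Yeung \cite{MY}. The use of ergodicity follows Mok's approach to rigidity.

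\begin{lemma}\label{rigid}
Every holomorphic section $\Theta$ of $\Omega^1_\Sigma\otimes\Omega^1_\Sigma\otimes T\Sigma$ has the form $\alpha\otimes I+I\otimes\beta$.
\end{lemma}

\begin{proof}
We may assume $m\geq2$. Lift $\Theta$ to the ball and $\Gamma$ to a lattice $\tilde\Gamma$ of $G=SU(m,1)$. Fix $i,j<m$. Put $u_g(\zeta)=(g^*\Theta)^m_{ij}(0,\dots,0,\zeta)$ and $\psi(g)=u_g(0)$, for $g\in\tilde\Gamma\backslash G$.

Let $h$ belong to the subgroup $SU(1,1)$ acting on the last coordinate disc, with $h(0)=(0,\dots,0,\zeta)$. Its differential at $0$ has the form ${\rm diag}(t,\dots,t,t^2)$, so $\psi(gh)=u_g(\zeta)$. Hence $\int|u_g(\zeta)|^2dg$ does not depend on $\zeta$. Taking the Laplacian gives $u_g'=0$, so $\psi$ is $SU(1,1)$-invariant.

By Moore's theorem, closed noncompact subgroups of $G$ act ergodically on $\tilde\Gamma\backslash G$ \cite{Zi}. Thus $\psi$ is constant. The rotation $z\mapsto e^{it}z$ multiplies $\psi$ by $e^{it}$, so $\psi=0$.

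This means that $\Theta(H,H)\subset H$ for every tangent hyperplane $H$. The tensors with this property form a $GL(m,\CC)$-submodule. It contains neither $dz_1\otimes dz_1\otimes\partial_m$ nor, when $m\geq3$, $(dz_1\wedge dz_2)\otimes\partial_m$. So it contains none of the trace-free irreducible components, and the lemma follows.
\end{proof}

\begin{proposition}\label{param}
Every holomorphic affine connection on $M$ is uniquely of the form
$$\nabla=\nabla^\gamma+\alpha\otimes I+I\otimes\beta+q\otimes X,$$
with $\alpha,\beta\in H^0(\Sigma,\Omega^1_\Sigma)$ and $q\in H^0(\Sigma,\Omega^1_\Sigma\otimes\Omega^1_\Sigma)$. It is torsion-free if and only if $\alpha=\beta$ and $q_a=-\omega/2$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and consider the invariant tensor $\Theta=\nabla-\nabla^\gamma$. The vector field $\Theta(X,X)$ equals $sX$ for a constant $s$. Each of $\Theta(X,\cdot)$ and $\Theta(\cdot,X)$ induces a scalar on $T\Sigma$. This scalar is $s$, since the Atiyah extension does not split. The $1$-form $u\mapsto\tr\Theta(u,\cdot)$ takes the value $ns$ on $X$, so $s=0$ for the same reason. Hence $\Theta$ induces a tensor on $\Sigma$. Lemma \ref{rigid} gives
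$$\Theta=\alpha\otimes I+I\otimes\beta+b\otimes X,$$
where $b$ is a bilinear form on $TM$ with $b(X,X)=0$.

For $\delta\in H^0(\Sigma,\Omega^1_\Sigma)$ we have $\nabla^{\gamma+\delta}-\nabla^\gamma=\delta\otimes I+I\otimes\delta+b_\delta\otimes X$, where $b_\delta$ is symmetric and $b_\delta(X,\cdot)=-\delta$. Changing $\gamma$, we may therefore assume $b_s(X,\cdot)=0$.

Put $\varepsilon=b_a(X,\cdot)$. The form $b_a-\theta\wedge\varepsilon$ descends to $\Sigma$, so $c\wedge\varepsilon=0$ in $H^{2,1}(\Sigma)$. If $m\geq2$, the hard Lefschetz theorem gives $\varepsilon=0$. If $m=1$, then $b_a\otimes X=I\otimes\varepsilon-\varepsilon\otimes I$ can be absorbed in $\alpha$ and $\beta$. In both cases what remains of $b$ comes from $\Sigma$. This proves existence.

For uniqueness, evaluate the difference of two such expressions on $(X,v)$ and on $(u,X)$. This shows that they have the same $\beta$ and the same $\alpha$. Evaluation on $(u,u)$ modulo $X$ then shows that they have the same $\gamma$, hence the same $q$. Finally, the torsion is $(\alpha-\beta)\otimes I-I\otimes(\alpha-\beta)+(\omega+2q_a)\otimes X$.
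\end{proof}

In particular $X$ is always a Killing field. Put $p=q_s-\omega/2$ and $q'=q_a+\omega/2$, and write
$$\nabla'=\nabla^\gamma+p\otimes X,\qquad \nabla=\nabla'+\Theta,\qquad\Theta=\alpha\otimes I+I\otimes\beta+q'\otimes X.$$
The connection $\nabla'$ is torsion-free and projectively equivalent to the symmetrization of $\nabla$. So every Killing field of $\nabla$ is a projective Killing field of $\nabla'$.

Since $X$ preserves $\nabla'$ and $\nabla'X=I$, the curvature of $\nabla'$ satisfies $R'(X,\cdot)=0$. For any local function $f$ it follows that
\begin{equation}\label{vert}
L_{fX}\nabla'=df\otimes I+I\otimes df+\nabla'df\otimes X.
\end{equation}
Moreover $L_{fX}\Theta\equiv0$ modulo $X$. Evaluating on $(u,u)$, we see that {\it a vertical Killing field of $\nabla$ is a constant multiple of $X$.}

We also use the following remark: {\it a nonzero element of $\mathfrak{sl}(n,\CC)$, acting on the ball, preserves no nonzero holomorphic covariant tensor of positive degree coming from $\Sigma$.} Indeed, the stabilizer of such a tensor is $\Gamma$-invariant, so it is an ideal by the Borel density theorem \cite{Zi}. It is not the whole algebra, which contains a radial field centred at each point.

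\begin{lemma}\label{weyl}
If $n=2$ or $p=0$, then $\nabla'$ is flat. If $n\geq3$ and $p\neq0$, every projective Killing field of $\nabla'$ is vertical.
\end{lemma}

\begin{proof}
If $n=2$, flatness follows from $R'(X,\cdot)=0$. If $p=0$, then $\omega=0$ and $\nabla'=\nabla^\gamma$ is flat. Suppose $n\geq3$ and $p\neq0$. For a bilinear form $b$, put
$$\rho(b)(u,v)w=b(v,w)u-b(u,w)v-2b_a(u,v)w.$$
This tensor satisfies the Bianchi identity and has Ricci trace $(n-1)b_s+(n+1)b_a$.

The curvature of $\nabla^\gamma$ is $-2p_a\otimes I$, and $\nabla^\gamma X=I$. Computing modulo $X$ gives $R'=\rho(p)+J\otimes X$ for a trilinear form $J$. The identity $R'(X,\cdot)=0$ yields $J(X,v,w)=-p(v,w)$, so $J\otimes X$ has Ricci trace $-p$. The projective Weyl tensor is the unique tensor $R'-\rho(b)$ with zero Ricci trace. Therefore it is
$$W=J\otimes X+\rho(p'),\qquad p'=\frac{p_s}{n-1}+\frac{p_a}{n+1}.$$

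At a point where $p\neq0$, the polynomial $J(u,v,v)$ is nonzero. Otherwise $J$ would be alternating, hence zero by the Bianchi identity. So
$$W(u,v)v\wedge u\wedge v=J(u,v,v)\,X\wedge u\wedge v$$
is a nonzero polynomial map of $(u,v)$. Only finitely many lines can replace $\CC X$ in such a factorization. For $n\geq4$ the line is unique, and for $n=3$ finiteness follows from unique factorization of polynomials. Hence the flow of a projective Killing field $Y$ preserves the line field $\CC X$, and $Y$ projects to a local field $\bar Y$ on $\Sigma$.

In the charts $x_i$, the vector $(\nabla'-\nabla_0)(u,u)$ lies in the span of $u$ and $X$. So the nonvertical geodesics of $\nabla'$ project to the projective lines of the ball. As $m\geq2$, it follows that $\bar Y\in\mathfrak{sl}(n,\CC)$. Modulo $X$, the tensor $W$ induces $\rho(p')$ on $\Sigma$. Thus $\bar Y$ preserves the Ricci trace of that tensor, which is $(m-1)p'_s+(m+1)p'_a\neq0$. By the remark above, $\bar Y=0$.
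\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The parametrization is given by Proposition \ref{param}. If $n\geq3$ and $p\neq0$, the Killing fields are vertical by Lemma \ref{weyl}, hence multiples of $X$. In the remaining cases $\nabla'$ is flat and torsion-free. It suffices to show that $\Theta\neq0$ implies $\g=\CC X$.

Take affine coordinates $x$ for $\nabla'$ in which $X$ is the radial field. A Killing field of $\nabla$ is projective, so it has the form $v+Ax+\ell(x)x$ with $\ell$ linear. Since ${\rm ad}\,X$ preserves $\g$, each of the three terms is a Killing field. The last is vertical, so $\ell=0$. The other two preserve $\nabla'$, hence $\Theta$ and its two traces $n\alpha+\beta$ and $\alpha+n\beta$. They therefore preserve $\alpha$, $\beta$ and $q'\otimes X$.

The field $Ax$ commutes with $X$ and projects to a field $\bar Y$ preserving $\alpha$, $\beta$ and $q'$. If $n\geq3$, then $\bar Y\in\mathfrak{sl}(n,\CC)$, and $\bar Y=0$ by the remark. If $n=2$, then $q'=0$, so one of the two $1$-forms, say $\alpha$, is nonzero. The function $\alpha(\bar Y)$ is constant. Continuing it to a zero of $\alpha$, as in \cite{D2}, gives $\bar Y=0$ again. Thus $Ax\in\CC X$.

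Suppose that a constant field $v\neq0$ is Killing. From $0=L_v(q'\otimes X)=L_vq'\otimes X+q'\otimes v$ we get $q'=0$. Differentiating $\alpha(X)=\beta(X)=0$ along $v$ gives $\alpha(v)=\beta(v)=0$. If $n=2$, this forces $\alpha=\beta=0$. If $n\geq3$, the constant Killing fields form a subspace of $\CC^n$ invariant under the holonomy of $\nabla'=\nabla^\gamma$. The projectivized holonomy group is $\Gamma$, which is irreducible. So this subspace is $\CC^n$, and again $\alpha=\beta=0$. In both cases $\Theta=0$, a contradiction.
\end{proof}

The proof also identifies the flat torsion-free connections. For $n=2$ they are those with $\alpha=\beta=0$. For $n\geq3$ they exist exactly when $\omega=0$, and are then the $\nabla^\gamma$.

\section{Projective connections}\label{projective}

\begin{proof}[Proof of Theorem \ref{proj}]
The canonical bundle of $M$ has a holomorphic connection. Hence every normal holomorphic projective connection on $M$ is represented by a global torsion-free affine connection \cite{KO,BD2}, and so by some $\nabla'=\nabla^\gamma+p\otimes X$. It is flat if $p=0$.

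Suppose $p\neq0$. By Lemma \ref{weyl}, $\nabla'$ is not flat and every projective Killing field has the form $fX$. Its Lie derivative $L_{fX}\nabla'$ must equal $\upsilon\otimes I+I\otimes\upsilon$ for some $1$-form $\upsilon$. By \eqref{vert}, $\upsilon=df$ and $\nabla'df=0$. It remains to show that $\nabla'$ has no nonzero local parallel $1$-form.

The local parallel $1$-forms continue along paths and span an $E$-invariant parallel subbundle $\U\subset T^*M$. Suppose its rank $r$ is positive. For $\nabla'$ we have $\Phi=I$, so \eqref{chern} gives $c_1(\U)=\frac rn\,c_1(K_\Sigma)$ on $\Sigma$. Evaluation on $X$ is a nonzero map $\U\to\mathcal O_\Sigma$, because a parallel form $\xi$ satisfies $d(\xi(X))=\xi$. Its kernel is a subsheaf of $\Omega^1_\Sigma$ of rank $r-1$, and its degree with respect to $K_\Sigma$ is at least $\frac rn\deg K_\Sigma$. Semistability of $\Omega^1_\Sigma$ gives $\frac rn\leq\frac{r-1}{n-1}$, that is, $r=n$. Then $\nabla'$ is flat, a contradiction. So $f$ is constant.

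Finally, in every dimension there are smooth compact ball quotients with a nonzero holomorphic $1$-form $\delta$ \cite{Ka}. On any elliptic bundle of ball type over such a quotient, the choice $q_s=\delta\otimes\delta$ gives $p\neq0$.
\end{proof}

\noindent Keywords: holomorphic affine connections, holomorphic projective connections, local Killing fields, elliptic bundles, ball quotients.

\noindent Mathematics Subject Classification: 53C56, 53B10, 32J18.

{\footnotesize
\begin{thebibliography}{BD3}

\bibitem[Am]{Am} A. M. Amores, Vector fields of a finite type $G$-structure, J. Differential Geom. 14 (1979).

\bibitem[Ar]{Ar} M. Artin, Algebraization of formal moduli II, Ann. of Math. 91 (1970).

\bibitem[BD1]{BD1} I. Biswas, S. Dumitrescu, Fujiki class $\mathcal C$ and holomorphic geometric structures, arXiv:1805.11951.

\bibitem[BD2]{BD2} I. Biswas, S. Dumitrescu, Holomorphic projective connections on compact complex threefolds, Math. Z. (2023), arXiv:2005.08272.

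\bibitem[BD3]{BD3} I. Biswas, S. Dumitrescu, Non-K\"ahler Calabi--Yau manifolds and holomorphic geometric structures, arXiv:2511.10139.

\bibitem[BM]{BM} F. Bogomolov, M. McQuillan, Rational curves on foliated varieties, in {\it Foliation Theory in Algebraic Geometry}, Springer, 2016.

\bibitem[BG]{BG} C. Boyer, K. Galicki, {\it Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[Ca]{Ca} P. Cascini, Rational curves on complex manifolds, Milan J. Math. 81 (2013).

\bibitem[CO]{CO} B.-Y. Chen, K. Ogiue, Some characterizations of complex space forms in terms of Chern classes, Quart. J. Math. Oxford 26 (1975).

\bibitem[D1]{D1} S. Dumitrescu, Structures g\'eom\'etriques holomorphes sur les vari\'et\'es complexes compactes, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[D2]{D2} S. Dumitrescu, Connexions affines et projectives sur les surfaces complexes compactes, Math. Z. 264 (2010), arXiv:0805.2816 (cited with the arXiv numbering).

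\bibitem[Gr]{Gr} M. Gromov, Rigid transformations groups, in {\it G\'eom\'etrie diff\'erentielle}, Travaux en Cours 33, Hermann, 1988.

\bibitem[IKO]{IKO} M. Inoue, S. Kobayashi, T. Ochiai, Holomorphic affine connections on compact complex surfaces, J. Fac. Sci. Univ. Tokyo 27 (1980).

\bibitem[Ka]{Ka} D. Kazhdan, Some applications of the Weil representation, J. Analyse Math. 32 (1977).

\bibitem[Kl]{Kl} B. Klingler, Structures affines et projectives sur les surfaces complexes, Ann. Inst. Fourier 48 (1998).

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, Holomorphic projective structures on compact complex surfaces, Math. Ann. 249 (1980).

\bibitem[Kol]{Ko} J. Koll\'ar, Projectivity of complete moduli, J. Differential Geom. 32 (1990).

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[Ma]{Ma} K. Maehara, On elliptic surfaces whose first Betti numbers are odd, Proc. Int. Symp. on Algebraic Geometry, Kyoto, 1977.

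\bibitem[Me]{Me} K. Melnick, A Frobenius theorem for Cartan geometries, with applications, Enseign. Math. 57 (2011), arXiv:0812.0624.

\bibitem[MP]{MP} J. Merker, E. Porten, The Hartogs extension theorem on $(n-1)$-complete complex spaces, J. Reine Angew. Math. 637 (2009), arXiv:0704.3216.

\bibitem[MY]{MY} N. Mok, S.-K. Yeung, Geometric realizations of uniformization of conjugates of Hermitian locally symmetric manifolds, in {\it Complex Analysis and Geometry}, Plenum, 1993.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, Mall bundles and flat connections on Hopf manifolds, arXiv:2205.14062.

\bibitem[PV]{PV} V. L. Popov, E. B. Vinberg, Invariant theory, in {\it Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Ue]{Ue} K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Vi]{Vi} A. Vitter, Affine structures on compact complex manifolds, Invent. Math. 17 (1972).

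\bibitem[Zi]{Zi} R. Zimmer, {\it Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}}

\end{document}
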